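\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{Lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}

\title{A short construction of ancient ovaloids for flows by high powers of curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Risa and Sinestrari on the existence of nonspherical closed convex ancient solutions to flows by homogeneous functions of the principal curvatures. All degrees of homogeneity $\alpha\geq1$ are treated together, and no convexity or concavity of the speed is assumed. One monotone quantity determines the behaviour at both ends of the time interval: the solution shrinks to a round point, and the whole family of its blowdowns converges to the shrinking cylinder.
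\end{abstract}

\section{Introduction}

This paper concerns closed convex hypersurfaces of $\R^{n+1}$ which contract with a speed depending on their principal curvatures. We are interested in ancient solutions, those whose time interval is unbounded from below, such as the shrinking sphere. Risa and Sinestrari \cite{RS} showed that there is also a nonspherical one for every speed which is positive, strictly monotone and homogeneous of degree $\alpha\geq1$ on a suitable cone. Their solution, called an \emph{ovaloid}, is rotationally symmetric, becomes round at its extinction time, and has a sequence of blowdowns converging to a cylinder. We give a simpler proof of this result, Theorem \ref{main} below, under the same hypotheses.

For the mean curvature flow, ovaloids go back to White \cite{W}, whose construction was carried out in detail by Haslhofer and Hershkovits \cite{HH}; see also Wang \cite{Wa}. One evolves longer and longer convex bodies, normalises each solution at a time when its eccentricity has a prescribed value, and passes to the limit. Risa \cite{R} and Lu and Zhou \cite{LZ} extended the scheme to other speeds of degree one. The scheme needs the approximating solutions to become round, and this is the main obstacle when $\alpha>1$.

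In \cite{RS} the obstacle is overcome by working with \emph{axially stretched} hypersurfaces, on which the axial curvature $\lambda$ is at most the radial curvature $\mu$. Roundness is obtained there from three pinching estimates, the gradient identities of \cite{LWW} and the convergence theory of \cite{AM}, with the case $\alpha=1$ taken from \cite{MMW}. Compactness of the approximants comes from a barrier argument and two speed estimates of \cite{AMZ}. The blowdown is a further step, which follows \cite{LZ} and uses the splitting theorem.

We keep the approximation scheme and the class of hypersurfaces, and replace the rest by two estimates. The first is that the minimum of $\lambda/\mu$ increases strictly unless the hypersurface is a sphere. It follows from a short computation in one space variable, in which second derivatives of the speed never have to be estimated. The second is a scale invariant form of Tso's speed bound \cite{T}, which controls both the curvature and the rate of change of the length. Together they give a single compactness lemma, which we apply to the approximants, to the blowups and to the blowdowns. On a compact blowup or blowdown limit the minimum of $\lambda/\mu$ is constant, so the limit is a sphere; a noncompact limit is a cylinder. Both asymptotic statements follow at once. We use only short time existence, the maximum principle and linear parabolic estimates, and we include a proof of regularity at the poles. The auxiliary round point theorem of \cite{RS} for general axially stretched initial data is neither used nor reproved.

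Several ingredients have precedents. For the mean curvature flow, Angenent, Daskalopoulos and Sesum \cite[Section 3]{ADS} computed the equation for $\lambda/\mu$ and used the monotonicity of its minimum to characterise the sphere. They also bounded the growth of the length through the speed of the tip, by means of Hamilton's Harnack inequality. In degree one, the curvature ratio is studied in \cite{MMW,LR}, and \cite{LR} also contains an equation for the radial curvature like the one used below. Deducing roundness from a blowup and the strong maximum principle for the pinching ratio is an argument of Andrews \cite{A3}, who also computed the relevant gradient terms for surfaces and $\alpha>1$. Starting from a H\"older estimate for the speed in order to dispense with concavity is an idea from \cite{A2}.

Section 2 lists the hypotheses and the basic equations. Section 3 contains the a priori estimates. In Section 4 we prove the compactness lemma, identify the asymptotic limits and construct the ovaloid.

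\section{Preliminaries and notation}

Let $n\geq2$. We consider closed hypersurfaces $M_t=X(M,t)\subset\R^{n+1}$, with outer normal $\nu$, evolving by
\begin{equation}\label{flow}
\partial_tX=-F\nu,\qquad F=f(\lambda_1,\dots,\lambda_n),
\end{equation}
where the $\lambda_i$ are the principal curvatures. Let $\Gamma_0$ be the set of all permutations of the vectors $(\lambda,\mu,\dots,\mu)$ with $0\leq\lambda\leq\mu$ and $\mu>0$. The hypotheses are those of \cite{RS}.
\begin{description}
\item[(F1)] $f$ is smooth and symmetric on an open symmetric cone $\Gamma\supset\Gamma_0$.
\item[(F2)] $\partial f/\partial\lambda_i>0$ on $\Gamma$ for all $i$.
\item[(F3)] $f$ is homogeneous of degree $\alpha\geq1$.
\item[(F4)] $f>0$ on $\Gamma$.
\end{description}
A smooth closed hypersurface with curvatures in $\Gamma$ has a unique smooth evolution for a short time \cite{G,HP}. By uniqueness, its symmetries are preserved. By (F3), if $M_t$ is a solution then so is
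\[
M^S_t:=S^{-1}M_{S^{1+\alpha}t},\qquad S>0 .
\]

Let $h$ be the second fundamental form and $s=\langle X,\nu\rangle$ the support function. Put $\dot F^{ij}=\partial F/\partial h_{ij}$, $\cL=\dot F^{ij}\nabla_i\nabla_j$ and $Q=\dot F^{ij}h_{il}h^l_j$. We use the standard equations (see \cite{A1,G,HP})
\begin{gather}
\partial_th^i_j=\nabla^i\nabla_jF+Fh^i_lh^l_j,\label{evh}\\
(\partial_t-\cL)F=QF,\qquad(\partial_t-\cL)s=Qs-(1+\alpha)F.\label{evF}
\end{gather}

Write the points of $\R^{n+1}$ as $(x,y)\in\R\times\R^n$. \emph{All our hypersurfaces are convex and invariant under $x\mapsto-x$ and under the action of $O(n)$ on $y$.} They have the form $|y|=u(x)$, $|x|\leq a$, with $u$ even and concave, and we set $b=u(0)$. The axial curvature $\lambda$ and the radial curvature $\mu$, which has multiplicity $n-1$, satisfy
\begin{equation}\label{curv}
\mu=\frac1{u\sqrt{1+u_x^2}},\qquad q:=\frac\lambda\mu=\frac{-uu_{xx}}{1+u_x^2}.
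\end{equation}
The poles $(\pm a,0)$ are umbilical, so $q$ extends continuously to them with value $1$. The function $\mu$ is smooth at the poles: there the hypersurface is a graph $x=v(r)$, with $r=|y|$ and $v$ smooth and even, and $\mu=\mp v_r/(r\sqrt{1+v_r^2})$ is smooth and even in $r$. We write
\[
F=\mu^\alpha\phi(q),\qquad\phi(q):=f(q,1,\dots,1),
\]
so that $\phi$ and its derivative $\dot\phi$ are positive. We denote by $F_1,F_2$ the derivatives of $f$ in its first two arguments at $(\lambda,\mu,\dots,\mu)$.

A prime denotes differentiation by arclength along a meridian, oriented from $(a,0)$ to $(-a,0)$. If $\theta$ is the angle between $\nu$ and the positive $x$-axis, then $r'=\cos\theta$, $\theta'=\lambda$ and $\mu=r^{-1}\sin\theta$. Hence, away from the poles, the function $k:=r'/r$ satisfies
\begin{equation}\label{codazzi}
\mu'=k(\lambda-\mu),\qquad k'=-\lambda\mu-k^2 .
\end{equation}
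The Hessian of a rotationally invariant function $\psi$ has eigenvalue $\psi''$ along the meridian and $k\psi'$ in the orthogonal directions. Thus \eqref{evh} becomes
\begin{equation}\label{evlm}
\partial_t\lambda=F''+\lambda^2F,\qquad\partial_t\mu=kF'+\mu^2F .
\end{equation}

Finally, we recall two interior estimates for a smooth solution of
\[
v_t=A^{ij}v_{ij}+B^iv_i+G\quad\text{a.e. in }B_\varrho\times(t_0-\varrho^2,t_0].
\]
Suppose that the coefficients are measurable, that the eigenvalues of $A^{ij}$ lie in $[\Lambda^{-1},\Lambda]$, and that $|v|,|B^i|,|G|\leq\Lambda$. The Krylov--Safonov estimate \cite{KS,L} bounds $v$ in the parabolic H\"older space $C^\gamma$ on any smaller cylinder with the same top time. The exponent $\gamma\in(0,1)$ and the bound depend only on $n$, $\Lambda$ and the cylinders. If moreover $A^{ij},B^i,G$ are bounded in the parabolic space $C^{p,\gamma}$, the Schauder estimate \cite{L} bounds $v$ in $C^{p+2,\gamma}$ on the smaller cylinder.

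\section{Estimates for axially stretched hypersurfaces}

Following \cite{RS}, we call a closed hypersurface as above \emph{axially stretched} if $\mu>0$ and $0\leq q\leq1$ everywhere. A solution is called axially stretched if each $M_t$ is. The aim of this section is the following statement.

\begin{thm}\label{forward}
There is a constant $C_0$, depending only on $f$, with the following property. Let $M_0$ be strictly convex and axially stretched, with $\mu\leq2/b(0)$. Then the maximal solution starting from $M_0$ exists on a finite interval $[0,T)$ and is axially stretched. Moreover, $b(t)\to0$ as $t\to T$, and
\begin{equation}\label{speed}
F\leq C_0\,\frac{s}{b^{1+\alpha}}\qquad\text{at all points and times.}
\end{equation}
\end{thm}

We begin with some elementary facts. On an axially stretched hypersurface,
\begin{equation}\label{basic}
\mu\geq1/b,\qquad b\leq|X|\leq a,\qquad b\leq s\leq a .
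\end{equation}
Indeed, $k\geq0$ where $x\geq0$, so by \eqref{codazzi} $\mu$ is smallest on the equator $\{x=0\}$, where it equals $1/b$. Next, \eqref{curv} gives
\begin{equation}\label{xu}
(x^2+u^2)_{xx}=2(1+u_x^2)(1-q).
\end{equation}
The even function $x^2+u^2$ is therefore convex, and so lies between $b^2$ and $a^2$. The bounds on $s$ follow by convexity. Along an axially stretched solution $a$ and $b$ decrease, and evaluating the speed on the equator gives
\begin{equation}\label{evb}
\phi(0)\leq-b^\alpha\frac{db}{dt}\leq\phi(1).
\end{equation}

We now compute the equation for $q$ away from the poles, assuming only that $\mu>0$. The symbol $\equiv$ means equality up to a smooth multiple of $q'$. By \eqref{codazzi} we have $\mu'=-(1-q)k\mu$, and so
\begin{align*}
F'&=\mu^\alpha\dot\phi\,q'-\alpha(1-q)kF,\\
F''&\equiv\mu^\alpha\dot\phi\,q''+\alpha(1-q)F\left[q\mu^2+k^2+\alpha(1-q)k^2\right].
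\end{align*}
By \eqref{evlm}, $\mu\,\partial_tq=\partial_t\lambda-q\,\partial_t\mu=F''-qkF'-q(1-q)\mu^2F$. Substituting, we find
\begin{equation}\label{evq}
\partial_tq=\mu^{\alpha-1}\dot\phi\,q''+\beta q'+(1-q)\frac F\mu Z,
\end{equation}
where $\beta$ is smooth away from the poles and
\[
Z=(\alpha-1)q\mu^2+\alpha k^2\left[\alpha+1-(\alpha-1)q\right].
\]
Note that $Z\geq0$ whenever $q\geq0$ and $(\alpha-1)q\leq\alpha+1$.

\begin{Lem}\label{ratio}
On an axially stretched solution, let $m(t)=\min_{M_t}q$. If $t_1<t_2$, then either $m(t_1)<m(t_2)$ or $m(t_2)=1$. In particular, $m$ is nondecreasing, and positive except possibly at the initial time.
\end{Lem}

\begin{proof}
Suppose that $m(t_2)\leq m(t_1)$ and $m(t_2)<1$. Then the minimum $q_0$ of $q$ on $M\times[t_1,t_2]$ is less than $1$. It is attained at a time $t_*>t_1$, at a point which is not a pole. The last term of \eqref{evq} is nonnegative, so the strong maximum principle on an open meridian gives $q(\cdot,t_*)=q_0$ on that meridian. This is impossible, since $q$ tends to $1$ at the poles.
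\end{proof}

\begin{Lem}\label{preserve}
If $M_0$ is strictly convex and axially stretched, then so is $M_t$ as long as the solution exists.
\end{Lem}

\begin{proof}
Consider the set of times $t_1$ such that both properties hold on $[0,t_1]$. It is closed, because $\mu\geq1/b(0)$ and $q\geq m(0)>0$ at such times, by \eqref{basic} and Lemma \ref{ratio}. If $t_1$ belongs to it, then on a short interval $[t_1,t_2]$ the solution is strictly convex and $Z\geq0$. Suppose that, for some $\varepsilon>0$, the maximum of $q-\varepsilon(t-t_1)$ on $M\times[t_1,t_2]$ exceeds $1$. It is then attained after $t_1$ and away from the poles, at a point where
\[
q>1,\qquad q'=0,\qquad q''\leq0,\qquad\partial_tq\geq\varepsilon .
\]
This contradicts \eqref{evq}. Hence $q\leq1$ on $[t_1,t_2]$, and the set is also open.
\end{proof}

The next lemma is Tso's argument \cite{T}. We keep the support function on the right-hand side, which makes the constant independent of $a/b$.

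\begin{Lem}\label{tso}
An axially stretched solution on $[0,T)$ with $\mu\leq2/b(0)$ at $t=0$ satisfies \eqref{speed}, with $C_0$ depending only on $f$.
\end{Lem}

\begin{proof}
By homogeneity and the compactness of the interval $0\leq q\leq1$, we have $Q\geq(n-1)F_2\mu^2\geq c\mu F$ for some $c=c(f)>0$. Fix $t_1\in[0,T)$ and put $\delta=b(t_1)/2$. By \eqref{basic}, $s-\delta\geq\delta$ on $[0,t_1]$. Consider a maximum point of $W=F/(s-\delta)$ on $M\times[0,t_1]$. If it lies at time $0$, then $\mu\leq1/\delta$ there by hypothesis. Otherwise \eqref{evF} gives, at that point,
\[
0\leq(s-\delta)(\partial_t-\cL)W=W\left[(1+\alpha)F-\delta Q\right]\leq WF\,(1+\alpha-c\delta\mu),
\]
so that $\mu\leq(1+\alpha)/(c\delta)$. In both cases $\max W\leq\phi(1)\mu^\alpha/\delta\leq C(f)\delta^{-1-\alpha}$. Since $F\leq Ws$, this proves \eqref{speed} at time $t_1$.
\end{proof}

Higher regularity needs no concavity of $f$, because the symmetry provides a second scalar equation besides the one for $F$.

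\begin{Lem}\label{regular}
Suppose that part of an axially stretched solution is the graph of a function $w$ on $B_\varrho\times(t_1,t_2)$, where $B_\varrho$ is a ball in some hyperplane. Assume that $|Dw|\leq\Lambda$ and $\Lambda^{-1}\leq\mu\leq\Lambda$ on this part. Then, for $\tau>0$, each derivative of $w$ of positive order is bounded on $B_{\varrho/2}\times(t_1+\tau,t_2)$ in terms of its order and of $f,\Lambda,\varrho,\tau$.
\end{Lem}

\begin{proof}
We shrink the domain at each step without further mention. The curvatures lie in a compact subset of $\Gamma_0$. Hence $F_1,F_2$ are bounded above and below by positive constants, and $D^2w$ and $w_t$ are bounded. By interpolation, $Dw$ is H\"older continuous in space and time.

Differentiating \eqref{codazzi} gives $k\lambda'=\mu''+2k\mu'+\lambda\mu(\lambda-\mu)$. Since $F'=F_1\lambda'+(n-1)F_2\mu'$, the second equation of \eqref{evlm} becomes
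\[
\partial_t\mu=F_1\mu''+\left(2F_1+(n-1)F_2\right)k\mu'+F_1\lambda\mu(\lambda-\mu)+\mu^2F .
\]
The first two terms on the right equal $A^{ij}\nabla_i\nabla_j\mu$, where $A$ has eigenvalue $F_1$ along the meridian and $F_2+2F_1/(n-1)$ in the orthogonal directions. The other two terms are bounded. Thus $\mu$ satisfies, off the null set formed by the poles, a uniformly parabolic equation with bounded coefficients. So does $F$, by \eqref{evF}. Passing to the graph coordinates only adds first order terms, whose coefficients are controlled by $Dw$, $D^2w$ and $w_t$.

The Krylov--Safonov estimate now bounds $\mu$ and $F$ in some $C^\gamma$. Since $\dot\phi>0$ on $[0,1]$, the same holds for $q=\phi^{-1}(F/\mu^\alpha)$, and hence for the mean curvature $H=(q+n-1)\mu$. Orient the graph so that $\nu$ points upwards, and let $g^{ij}$ be the inverse of $\delta_{ij}+w_iw_j$. Then
\[
w_t-g^{ij}w_{ij}=\sqrt{1+|Dw|^2}\,(H-F).
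\]
The coefficients and the right-hand side are bounded in $C^\gamma$, so the Schauder estimate bounds $w$, up to an additive constant, in $C^{2,\gamma}$. Differentiating the equation $w_t=-\sqrt{1+|Dw|^2}\,F$ in space now gives uniformly parabolic linear equations for the $w_i$ with $C^\gamma$ coefficients. Repeated use of the Schauder estimate bounds all higher derivatives.
\end{proof}

We shall use the following consequence.
\begin{itemize}
\item[$(*)$] If an axially stretched solution satisfies \eqref{speed}, $b\geq2\delta>0$ and $a\leq\Lambda$ on a time interval, then it has uniform bounds of all orders away from the initial time, depending only on $f,\delta,\Lambda$ and the distance from that time.
\end{itemize}
Indeed, \eqref{basic} and \eqref{speed} give $\Lambda^{-1}\leq\mu$ and $\phi(0)\mu^\alpha\leq F\leq C_0\Lambda(2\delta)^{-1-\alpha}$. For any unit vector $z$, the upper side of $M_t$ over the ball $B_{2\delta}\subset z^\perp$ is the graph of a concave function with values in $[0,\Lambda]$, by \eqref{basic}. Its gradient is at most $\Lambda/\delta$ on $B_\delta$, so Lemma \ref{regular} applies. The graphs over $B_{\delta/2}$ for finitely many fixed directions $z$ cover $M_t$.

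\begin{proof}[Proof of Theorem \ref{forward}]
By Lemmas \ref{preserve} and \ref{tso} the solution is axially stretched and satisfies \eqref{speed}. By \eqref{evb}, $T$ is finite. If $b$ did not tend to zero, then by $(*)$ the $M_t$ would converge smoothly as $t\to T$ to a hypersurface with curvatures in $\Gamma_0\subset\Gamma$. The flow could then be continued, contrary to maximality.
\end{proof}

\section{Construction and asymptotics of the ovaloid}

For $t<0$, the radii of the cylinder $\R\times S^{n-1}$ and of the sphere which vanish at time $0$ are, respectively,
\[
R_0(t)=\big((1+\alpha)\phi(0)|t|\big)^{\frac1{1+\alpha}},\qquad
R_1(t)=\big((1+\alpha)\phi(1)|t|\big)^{\frac1{1+\alpha}}.
\]
We can now state the main result.

\begin{thm}\label{main}
Under {\rm(F1)--(F4)}, the flow \eqref{flow} has a smooth, closed, strictly convex, axially symmetric solution $M_t$, $t\in(-\infty,0)$, with the following properties.
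\begin{itemize}
\item It converges to a round point: $R_1(t)^{-1}M_t$ tends smoothly to the unit sphere as $t\to0$.
\item It is not the shrinking sphere.
\item As $S\to\infty$, the flows $S^{-1}M_{S^{1+\alpha}t}$ converge to the shrinking cylinder $\{|y|=R_0(t)\}$, smoothly on compact subsets of $\R^{n+1}\times(-\infty,0)$.
\end{itemize}
\end{thm}

Call a solution on $(-T,0)$, with $0<T\leq\infty$, \emph{admissible} if it is axially stretched, satisfies \eqref{speed}, and has $b(t)\to0$ as $t\to0$. This class is invariant under the rescalings $M_t\mapsto M^S_t$. Integrating \eqref{evb}, we see that an admissible solution satisfies
\begin{equation}\label{width}
R_0(t)\leq b(t)\leq R_1(t).
\end{equation}
At the poles $s=a$ and $F=-da/dt$. So \eqref{speed} and \eqref{width} give $0\leq-da/dt\leq Na/|t|$, with $N=C_0/((1+\alpha)\phi(0))$. Therefore
\begin{equation}\label{length}
a(t_2)\leq a(t_1)\leq(t_1/t_2)^Na(t_2)\qquad\text{for }t_1\leq t_2<0 .
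\end{equation}

\begin{Lem}\label{compact}
Let $M^j_t$ be admissible solutions on $(-T_j,0)$, with $T_j\to\infty$. Along a subsequence, one of the following holds.
\begin{itemize}
\item[\rm(i)] $a_j(-1)$ is bounded, and $M^j_t$ converges smoothly on compact time intervals to an ancient admissible solution.
\item[\rm(ii)] $a_j(-1)\to\infty$, $M^j_t$ converges locally smoothly to the cylinder $\{|y|=R_0(t)\}$, and $m_j(-1)\to0$.
\end{itemize}
\end{Lem}

\begin{proof}
We may assume that $a_j(-1)$ is bounded or tends to infinity. By \eqref{length}, the same alternative holds uniformly on each compact interval $I\subset(-\infty,0)$. By \eqref{width}, $b_j$ is bounded above and below on $I$ by positive constants.

In the first case, $(*)$ and the Arzel\`a--Ascoli theorem give a subsequence converging smoothly to an ancient solution. The symmetries and the inequalities $0\leq q\leq1$, \eqref{speed}, \eqref{basic} and \eqref{width} pass to the limit, which is therefore admissible.

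In the second case, the concavity of the profiles $u_j$ gives, for $|x|\leq a_j/2$ and $t\in I$,
\[
b_j/2\leq u_j\leq b_j,\qquad|\partial_xu_j|\leq2b_j/a_j\to0 .
\]
By \eqref{curv}, $\mu$ is bounded above and below in this region. So Lemma \ref{regular} applies to the graphs $y_1=(u_j^2-y_2^2-\dots-y_n^2)^{1/2}$ over balls of a fixed small radius centred on the axis. Hence a subsequence of the $u_j$ converges locally smoothly on $\R\times(-\infty,0)$ to a function $u(t)$ independent of $x$. The limit solves $du/dt=-\phi(0)u^{-\alpha}$, and $u\leq R_1$ by \eqref{width}. Thus $u=R_0$. Finally, $q\to0$ on the equator by \eqref{curv}, so $m_j(-1)\to0$.
\end{proof}

\begin{Lem}\label{ends}
Every admissible solution converges to a round point as $t\to0$. If it is ancient and is not the shrinking sphere, then $M^S_t$ converges to the shrinking cylinder as $S\to\infty$. Both limits hold in the sense of Theorem \ref{main}.
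\end{Lem}

\begin{proof}
Take any sequence $S_j\to0$ or, if the solution is ancient, any sequence $S_j\to\infty$. We apply Lemma \ref{compact} to the flows $M^{S_j}_t$. Since $m$ is monotone, $m_j(t)=m(S_j^{1+\alpha}t)$ tends to a number $m_*$ which does not depend on $t$. In case (ii) we have $m_*=0$. In case (i), the minimum of $q$ on the limit is constantly equal to $m_*$, so $m_*=1$ by Lemma \ref{ratio}. The limit is then totally umbilical, and hence is the sphere of radius $R_1(t)$ centred at the origin.

If $S_j\to0$, then $m_*=\sup m>0$ by Lemma \ref{ratio}, which excludes (ii). If $S_j\to\infty$, then $m_*=\inf m$. Case (i) would then force $q=1$ everywhere on the original solution, making it the shrinking sphere.

In each situation, every sequence $S_j$ has a subsequence along which the rescaled flows converge to the asserted limit. So the whole family converges. For $S\to0$, evaluating at time $-1$ gives the convergence of $R_1(t)^{-1}M_t$ to the unit sphere.
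\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For an integer $\ell\geq4$, the spheroid $\ell^{-2}x^2+|y|^2=1$ is strictly convex, and it is axially stretched by \eqref{xu}. Take its outer parallel hypersurface at distance $1$. This replaces each principal curvature $\kappa$ by $\kappa/(1+\kappa)$, so the new hypersurface has
\[
0<\lambda\leq\mu<1,\qquad a=\ell+1,\qquad b=2 .
\]
By Theorem \ref{forward}, its evolution is admissible after a translation in time. The ratio $a/b$ starts from $(\ell+1)/2>2$ and tends to $1$, by Lemma \ref{ends}. After rescaling we therefore have an admissible solution, with initial time $-T_\ell<-1$, such that $a_\ell(-1)=2b_\ell(-1)$. By \eqref{length} and the monotonicity of $b_\ell$,
\[
\frac{\ell+1}2=\frac{a_\ell(-T_\ell)}{b_\ell(-T_\ell)}\leq T_\ell^N\,\frac{a_\ell(-1)}{b_\ell(-1)}=2T_\ell^N ,
\]
so $T_\ell\to\infty$. Also $a_\ell(-1)\leq2R_1(-1)$ by \eqref{width}. Hence case (i) of Lemma \ref{compact} yields an ancient admissible solution with $a(-1)=2b(-1)$, which is therefore not the shrinking sphere. It is strictly convex by Lemma \ref{ratio}, and it has the stated asymptotics by Lemma \ref{ends}.
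\end{proof}

\end{document}
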